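\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\So}{\mathbb{S}\Omega}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{D\!\!\!\!/\,}
\newcommand{\nb}{\nabla\!\!\!\!/\,}
\newcommand{\oF}{\overline{F}}

\begin{document}

\title[On the Hijazi--Montiel--Raulot mass]{A short proof of the positivity and rigidity of the Hijazi--Montiel--Raulot mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega^{n+1}$ be a compact connected spin manifold with scalar curvature $R\geq -n(n+1)k^2$, whose boundary has positive mean curvature and an isometric and isospin immersion into $\HH^{n+1}_{-k^2}$. Hijazi, Montiel and Raulot attached to these data an energy-momentum vector, showed that it is future timelike or zero, and studied the case where it vanishes. We give a short proof of their theorem which is the same in all dimensions. The analysis reduces to the Riesz representation theorem and the regularity theory of the scalar Laplacian. When the vector vanishes, the isometric immersion of $\Omega$ into hyperbolic space is written down explicitly.
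\end{abstract}

\maketitle

\section{Introduction}

By the Positive Mass Theorem of Schoen and Yau \cite{SY} and Witten \cite{Wi}, nonnegative scalar curvature forces a complete asymptotically flat manifold to have nonnegative mass, and only Euclidean space has mass zero. X.~Wang \cite{Wa} and Chru\'sciel and Herzlich \cite{CH} carried Witten's argument over to asymptotically hyperbolic spin manifolds, for which the mass is a vector in Minkowski space.

Versions for compact manifolds with boundary go back to M.-T.~Wang and Yau \cite{WY}. To describe them, we regard $\HH^{n+1}_{-k^2}$ as the upper sheet of the hyperboloid $\<\mathbf X,\mathbf X\>_L=-k^{-2}$ in $\RR^{n+1,1}$, where $\mathbf X=(x,t)$ is the position vector and $\<\mathbf X,\mathbf X\>_L=|x|^2-t^2$. One compares the mean curvature $H$ of the boundary $\Sigma$ with the mean curvature $H_0$ of an isometric copy of $\Sigma$ in hyperbolic space. When this copy is convex, Shi and Tam \cite{ST} for $n=2$, and Kwong \cite{K} for spin manifolds of higher dimension, proved that $\int_\Sigma(H_0-H)(x,\alpha t)$ is future causal or zero for a suitable $\alpha>1$. Building on \cite{HM}, Hijazi, Montiel and Raulot found a mass which needs neither convexity nor the constant $\alpha$. Their main result is the subject of this paper.

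\begin{theorem}[{\cite[Theorem 3]{HMR}}]\label{main}
Let $(\Omega^{n+1},g)$ be a compact connected Riemannian spin manifold whose boundary $\Sigma$ is smooth and nonempty. Suppose that
\begin{enumerate}
\item its scalar curvature satisfies $R\geq -n(n+1)k^2$, where $k>0$;
\item $\Sigma$ has mean curvature $H>0$, and $F:\Sigma\to\HH^{n+1}_{-k^2}$ is an isometric and isospin immersion, with mean curvature $H_0$ and position vector $\mathbf X$.
\end{enumerate}
Then
\[
\mathbf E(\Sigma):=\int_\Sigma\frac{H_0^2-H^2}{H}\,\mathbf X\,d\Sigma\in\RR^{n+1,1}
\]
is future timelike or zero. It is zero if and only if $F$ extends to an isometric immersion $\oF:\Omega\to\HH^{n+1}_{-k^2}$. In that case $\Sigma$ is connected and, if $F$ is an embedding, $\oF$ is an isometry onto the compact domain bounded by $F(\Sigma)$.
\end{theorem}

In \cite{HMR} the equality case is phrased by saying that $\Omega$ is a domain of hyperbolic space whose boundary is connected and congruent to $F$. When $F$ is not injective, this has to be read as an \emph{immersed} domain, as above; Remark~\ref{example} shows that nothing more can be asserted. For $n=2$ one obtains:

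\begin{theorem}[{\cite[Theorem 4]{HMR}}]\label{3D}
Let $(\Omega^3,g)$ be compact, connected and oriented, with smooth boundary $\Sigma$. Suppose that
\begin{enumerate}
\item $R\geq-6k^2$, where $k>0$;
\item $\Sigma$ is a sphere with Gauss curvature $K>-k^2$ and with $H>0$.
\end{enumerate}
Then the vector $\mathbf E(\Sigma)$ given by the isometric embedding of $\Sigma$ in $\HH^3_{-k^2}$ is future timelike or zero. It is zero exactly when $\Omega$ is isometric to a domain of $\HH^3_{-k^2}$.
\end{theorem}

The only earlier proof of Theorem~\ref{main} that we know is the original one. Barbosa, de Lima and Gir\~ao \cite{BLG} avoid its chirality operator in dimension three by using the MIT bag condition, but they arrive at a different mass, whose sign they obtain for constant $H$. Recent work on related inequalities, such as \cite{BTW,C1,C2}, also rests on first order boundary-value problems for Dirac operators.

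We keep from \cite{HM,HMR} the idea of applying a Reilly formula and completing a square with weight $H$, and the use of Killing spinors restricted to one boundary component. The simplifications are the following.

\begin{itemize}
\item We write each boundary spinor as $\psi^++N\cdot\psi^-$, where $N$ is the unit normal and $D\psi^\pm=\pm\frac{n+1}{2}i\psi^\pm$ on $\Omega$. This turns the mass into a sum of nonnegative terms, by the single identity \eqref{squares}. Chirality and twistor operators are not needed, and the parity of $n$ plays no role.
\item The decomposition comes from one application of the Riesz theorem. This replaces the Fredholm and regularity theory of boundary-value problems for Dirac operators, and the study of kernels and cokernels.
\item When the mass vanishes, squared lengths of Killing spinors are the coordinates of $\oF$. This replaces the comparison of shape operators, Baum's results on imaginary Killing spinors, the gluing of an exterior region and the fundamental theorem of hypersurfaces.
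\end{itemize}

The decomposition itself is a case of the classical splitting into Cauchy data spaces \cite{BW,BLZ}, but we prove it directly. Besides the basic formulas of spin geometry, the proof of Theorem~\ref{main} quotes only the regularity of the scalar Dirichlet and Neumann problems and the Jordan--Brouwer theorem.

Rescaling $g$ and $F$ multiplies $\mathbf E(\Sigma)$ by a positive constant, so we take $k=1$. From now on $\Omega$ is compact, connected and spin, with $R\geq-n(n+1)$ and $H>0$.

\section{Geometric and analytic preliminaries}

\subsection{The geometric setting}\label{setting}

The facts in this subsection are standard; see \cite{LM,HMZ}. Let $\So$ be the complex spinor bundle, $\nabla$ its connection, $D$ its Dirac operator and $\<\,,\>$ the \emph{real part} of its Hermitian product. Multiplication by $i$ and Clifford multiplication by a vector $X$ are skew-symmetric, and $X\cdot X\cdot\psi=-|X|^2\psi$. Let $N$ be the inner unit normal of $\Sigma$, $A=-\nabla N$ and $H=\frac1n\operatorname{tr}A$. Omitting the Riemannian measures, we have $D^2=\nabla^*\nabla+R/4$ and
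\begin{equation}\label{green}
\int_\Omega\<D\psi,\varphi\>=\int_\Omega\<\psi,D\varphi\>-\int_\Sigma\<N\cdot\psi,\varphi\>.
\end{equation}

The bundle $\So_{|\Sigma}$ is associated with the induced spin structure of $\Sigma$, through the restriction to $\mathrm{Spin}_n$ of the spin representation of $\mathrm{Spin}_{n+1}$. The normal $N$ acts as the last basis vector of $\RR^{n+1}$. The Levi-Civita connection of $\Sigma$ therefore induces a connection $\nb$ on this bundle, which commutes with $N\cdot{}$. The spinorial Gauss formula reads $\nb_X\psi=\nabla_X\psi-\frac12AX\cdot N\cdot\psi$. If $e_1,\dots,e_n$ is an orthonormal frame of $\Sigma$, the boundary Dirac operator is
\begin{equation}\label{gauss}
\D\psi:=\sum_{j=1}^ne_j\cdot N\cdot\nb_{e_j}\psi=\frac n2H\psi+\sum_{j=1}^ne_j\cdot N\cdot\nabla_{e_j}\psi .
\end{equation}
It is symmetric in $L^2(\Sigma)$ and anticommutes with $N\cdot{}$. We set
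\[
\nabla^\pm_X=\nabla_X\pm\frac i2X\cdot{},\qquad D^\pm=D\mp\frac{n+1}{2}i,\qquad \D^\pm=\D\pm\frac n2iN\cdot{}.
\]
The operators $\D^\pm$ are symmetric and are determined by the metric and spin structure of $\Sigma$. They satisfy
\begin{align}
\D^+(N\cdot\psi)&=-N\cdot\D^-\psi,\label{anti}\\
\D^\pm\psi&=\frac n2H\psi\qquad\text{if }\nabla^\pm\psi=0,\label{restr}
\end{align}
where \eqref{restr} follows from \eqref{gauss} and $e_j\cdot N\cdot e_j=N$.

Solutions of $\nabla^\pm\psi=0$ are called \emph{imaginary Killing spinors}. Being parallel for a connection, a nontrivial one has no zeros. Its squared length $V=|\psi|^2$ satisfies
\begin{equation}\label{hess}
dV(X)=\mp\<iX\cdot\psi,\psi\>,\qquad \nabla dV(X,Y)=\<iX\cdot\psi,iY\cdot\psi\>=Vg(X,Y),
\end{equation}
as one sees by differentiating twice.

\subsection{Two forms of the Reilly formula}

Put
\[
Q^\pm(\psi):=\int_\Omega\Big(|\nabla^\pm\psi|^2+\frac{R+n(n+1)}{4}|\psi|^2\Big)\geq0 .
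\]
The second identity below is the usual hyperbolic Reilly formula (compare \cite{HMRo}).

\begin{lemma}
Every smooth spinor field $\psi$ on $\Omega$ satisfies
\begin{align}
\int_\Omega|D^\pm\psi|^2&=\int_\Omega\Big(|\nabla\psi|^2+\frac{R+(n+1)^2}{4}|\psi|^2\Big)+\frac n2\int_\Sigma H|\psi|^2\label{R1}\\
&\qquad-\int_\Sigma\Big(\<\D\psi,\psi\>\pm\frac{n+1}{2}\<iN\cdot\psi,\psi\>\Big),\notag\\
\int_\Omega|D^\pm\psi|^2&=Q^\pm(\psi)+\int_\Sigma\Big(\frac n2H|\psi|^2-\<\D^\pm\psi,\psi\>\Big).\label{R2}
\end{align}
\end{lemma}

\begin{proof}
The last sum in \eqref{gauss} equals $-N\cdot D\psi-\nabla_N\psi$. Hence integrating $D^2=\nabla^*\nabla+R/4$ against $\psi$ gives
\[
\int_\Omega|D\psi|^2=\int_\Omega\Big(|\nabla\psi|^2+\frac R4|\psi|^2\Big)+\int_\Sigma\Big(\frac n2H|\psi|^2-\<\D\psi,\psi\>\Big).
\]
Taking $\varphi=i\psi$ in \eqref{green} gives $\int_\Omega\<D\psi,i\psi\>=\frac12\int_\Sigma\<iN\cdot\psi,\psi\>$. Now \eqref{R1}, and then \eqref{R2}, follow from the expansions
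\begin{align*}
|D^\pm\psi|^2&=|D\psi|^2+\tfrac{(n+1)^2}{4}|\psi|^2\mp(n+1)\<D\psi,i\psi\>,\\
|\nabla^\pm\psi|^2&=|\nabla\psi|^2+\tfrac{n+1}{4}|\psi|^2\mp\<D\psi,i\psi\>.\qedhere
\end{align*}
\end{proof}

\subsection{A decomposition of boundary spinors}

Write $W^s$ for the $L^2$-Sobolev space of order $s$, and $W^1_0$ for the elements of $W^1$ with zero trace. We use the regularity of the scalar Dirichlet and Neumann problems in the following form \cite[Chapter 5, \S\S1 and 7]{T}.

\medskip
\noindent\textbf{(R)} \emph{Let $\mathcal W$ be $W^1_0(\Omega)$ or $W^1(\Omega)$, let $s\geq1$ be an integer, and let $p\in W^{s-1}(\Omega)$ and $q\in W^{s-1/2}(\Sigma)$. If a function $f\in\mathcal W$ satisfies $\int_\Omega g(df,dh)=\int_\Omega ph+\int_\Sigma qh$ for all $h\in\mathcal W$, then $f\in W^{s+1}(\Omega)$.}

\begin{proposition}\label{split}
For every smooth section $\phi$ of $\So_{|\Sigma}$ there are smooth spinor fields $\psi^+,\psi^-$ on $\Omega$ such that
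\[
D^\pm\psi^\pm=0\ \text{ on }\Omega,\qquad \phi=\psi^++N\cdot\psi^-\ \text{ along }\Sigma .
\]
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the subbundle of $(\So\oplus\So)_{|\Sigma}$ defined by $u^-=N\cdot u^+$. Let $\mathcal H$ be the space of pairs $u=(u^+,u^-)$ of class $W^1$ with boundary values in $\mathcal L$, and put
\[
a(u,v):=\int_\Omega\Big(\<\nabla u,\nabla v\>+\frac{R+(n+1)^2}{4}\<u,v\>\Big)+\frac n2\int_\Sigma H\<u,v\>.
\]
Since $R+(n+1)^2\geq n+1$ and $H>0$, this scalar product is equivalent to that of $W^1$. The Riesz theorem gives $u\in\mathcal H$ with
\begin{equation}\label{riesz}
a(u,v)=\int_\Sigma\<v^+,\phi\>\qquad\text{for all }v\in\mathcal H .
\end{equation}

We first check that $u$ is smooth. Let $z$ be a smooth pair with boundary values in $\mathcal L$ (resp.\ $\mathcal L^\perp$), and let $\mathcal W=W^1(\Omega)$ (resp.\ $W^1_0(\Omega)$). Then $f:=\<u,z\>$ lies in $\mathcal W$, and $hz\in\mathcal H$ for all $h\in\mathcal W$. With $\theta(X):=\<u,\nabla_Xz\>$ we have
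\[
\<\nabla u,\nabla(hz)\>=g(df,dh)-g(\theta,dh)+h\<\nabla u,\nabla z\>.
\]
Take $v=hz$ in \eqref{riesz} and integrate the term containing $\theta$ by parts. The result is an equation for $f$ as in (R), where $p$ is linear in $(u,\nabla u)$ and $q$ is affine in $u_{|\Sigma}$, both with smooth coefficients. Thus $u\in W^s$ implies $\<u,z\>\in W^{s+1}$. Every smooth pair is a sum of two such $z$, so $u\in W^{s+1}$. By induction $u$ is smooth up to the boundary.

Next let $v\in\mathcal H$ be smooth, and add the formulas \eqref{R1} for $D^+v^+$ and $D^-v^-$. Their last integrals cancel, because $v^-=N\cdot v^+$ on $\Sigma$ and $N\cdot{}$ anticommutes with $\D$ and commutes with $iN\cdot{}$. Hence
\[
a(v,v)=\int_\Omega\big(|D^+v^+|^2+|D^-v^-|^2\big).
\]
Set $\psi^+:=D^-u^-$ and $\psi^-:=D^+u^+$. Polarizing and using \eqref{green}, we rewrite \eqref{riesz} as
\begin{align*}
\int_\Sigma\<v^+,\phi\>&=\int_\Omega\big(\<D^+v^+,\psi^-\>+\<D^-v^-,\psi^+\>\big)\\
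&=\int_\Omega\big(\<v^+,D^-\psi^-\>+\<v^-,D^+\psi^+\>\big)+\int_\Sigma\<v^+,\psi^++N\cdot\psi^-\>.
\end{align*}
Pairs $v$ supported in the interior give $D^\pm\psi^\pm=0$. The boundary identity follows, since $v^+_{|\Sigma}$ is arbitrary.
\end{proof}

\section{The holographic principle}

The following is the holographic principle of \cite{HMR}, in a form which does not involve a chirality operator.

\begin{theorem}\label{holo}
Every smooth section $\phi$ of $\So_{|\Sigma}$ satisfies
\[
\int_\Sigma\Big(\frac1H|\D^+\phi|^2-\frac{n^2}{4}H|\phi|^2\Big)\geq0 .
\]
Equality holds if and only if $\phi=\psi^++N\cdot\psi^-$ for spinor fields on $\Omega$ with $\nabla^\pm\psi^\pm=0$. In that case $\D^+\phi=\frac n2H(\psi^+-N\cdot\psi^-)$.
\end{theorem}

\begin{proof}
Take $\psi^\pm$ as in Proposition~\ref{split} and put $\chi:=\psi^+-N\cdot\psi^-$ along $\Sigma$. By \eqref{R2}, \eqref{anti} and the symmetry of $\D^+$,
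\begin{align*}
Q^+(\psi^+)+Q^-(\psi^-)&=\int_\Sigma\big(\<\D^+\psi^+,\psi^+\>-\<\D^+(N\cdot\psi^-),N\cdot\psi^-\>\big)\\
&\qquad-\frac n2\int_\Sigma H\big(|\psi^+|^2+|\psi^-|^2\big)\\
&=\int_\Sigma\Big(\<\D^+\phi,\chi\>-\frac n4H\big(|\phi|^2+|\chi|^2\big)\Big).
\end{align*}
Multiplying by $n$ and completing the square, we obtain
\begin{multline}\label{squares}
\int_\Sigma\Big(\frac1H|\D^+\phi|^2-\frac{n^2}{4}H|\phi|^2\Big)\\
=nQ^+(\psi^+)+nQ^-(\psi^-)+\int_\Sigma\frac1H\Big|\D^+\phi-\frac n2H\chi\Big|^2 .
\end{multline}
This proves the inequality, and equality forces $\nabla^\pm\psi^\pm=0$.

Conversely, let $\phi=\psi^++N\cdot\psi^-$ with $\nabla^\pm\psi^\pm=0$. Then $D^\pm\psi^\pm=0$, so \eqref{squares} applies. We have $Q^\pm(\psi^\pm)=0$ by \eqref{restr} and \eqref{R2}, and $\D^+\phi=\frac n2H\chi$ by \eqref{anti} and \eqref{restr}. Hence equality holds.
\end{proof}

\begin{remark}
The proof applies unchanged to the bundle used in \cite{HMR}, which is $\So$ or $\So\oplus\So$ and carries a chirality operator $\omega$. Put $P_\pm=\frac12(1\pm N\cdot\omega)$ and $\Psi^\pm=\psi^+\pm\omega\psi^-$. Then $\phi=\psi^++N\cdot\psi^-$ becomes $P_\pm\Psi^\pm=P_\pm\phi$, and $\nabla^\pm\psi^\pm=0$ becomes $\nabla^+\Psi^\pm=0$. So Proposition~\ref{split} solves both boundary-value problems of \cite{HMR} at once, and Theorem~\ref{holo} gives the equality case as stated there. This is not used below.
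\end{remark}

\begin{proposition}\label{one}
Let $\Sigma_0$ be a component of $\Sigma$. Let $\phi$ be a nowhere vanishing smooth section of $\So_{|\Sigma_0}$ with $\D^+\phi=\frac n2H_0\phi$ for a real function $H_0$. Then
\[
\int_{\Sigma_0}\frac{H_0^2-H^2}{H}|\phi|^2\geq0 .
\]
If equality holds, then $\Sigma=\Sigma_0$, $H_0=\varepsilon H$ for a constant $\varepsilon\in\{1,-1\}$, and there is a smooth function $V$ on $\Omega$ with $\nabla dV=Vg$ such that, along $\Sigma$,
\[
V=|\phi|^2,\qquad dV(N)=-\varepsilon\<iN\cdot\phi,\phi\>.
\]
\end{proposition}

\begin{proof}
Extend $\phi$ and $H_0$ by zero to $\Sigma$. The inequality is that of Theorem~\ref{holo}. If equality holds, this theorem gives imaginary Killing spinors $\psi^\pm$ which satisfy, along $\Sigma$,
\[
\psi^+=f\phi,\qquad N\cdot\psi^-=(1-f)\phi,\qquad\text{where } f:=\frac{H+H_0}{2H}.
\]
One of them is nontrivial and so has no zeros. Hence $\phi$ has no zeros on $\Sigma$, that is, $\Sigma=\Sigma_0$. By \eqref{restr},
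\[
\frac n2Hf\phi=\D^+(f\phi)=\operatorname{grad}^\Sigma\! f\cdot N\cdot\phi+\frac n2H_0f\phi .
\]
For $X\perp N$ the endomorphism $X\cdot N\cdot{}$ is skew-symmetric. Taking the scalar product with $\phi$ thus gives $(H_0-H)f=0$, which is $H_0^2=H^2$. Since $\Sigma$ is connected and $H>0$, we get $H_0=\varepsilon H$.

If $\varepsilon=1$, then $\psi^+=\phi$ on $\Sigma$ and we take $V=|\psi^+|^2$. If $\varepsilon=-1$, then $N\cdot\psi^-=\phi$ and we take $V=|\psi^-|^2$. In both cases \eqref{hess} gives the stated properties.
\end{proof}

\section{The quasi-local mass}

\subsection{Hypersurfaces of the hyperbolic space}

Let $\mathcal C$ be the set of null vectors $\zeta=(\xi,1)\in\RR^{n+1,1}$ with $|\xi|=1$. It spans $\RR^{n+1,1}$. Since $-\<(x,t),\zeta\>_L=t-\<x,\xi\>$, a vector $w$ is future timelike exactly when $-\<w,\zeta\>_L>0$ for all $\zeta\in\mathcal C$. The next fact is due to Wang \cite{Wa} and Kwong \cite{K}; we prove it without coordinates.

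\begin{lemma}\label{null}
For each $\zeta\in\mathcal C$ there is a spinor field $\Phi_\zeta$ on $\HH^{n+1}$ with $\nabla^+\Phi_\zeta=0$ and $|\Phi_\zeta|^2=-\<\mathbf X,\zeta\>_L$.
\end{lemma}

\begin{proof}
The spinor connection of $\HH^{n+1}$ has curvature $\frac14(X\cdot Y-Y\cdot X)\cdot{}$, so $\nabla^+$ is flat. We may therefore prescribe $\Phi_\zeta$ at $o=(0,1)$. At this point $i\xi\cdot{}$ is a symmetric involution, and $iY\cdot{}$ exchanges its two eigenspaces for every unit vector $Y\perp\xi$. Let $\Phi_\zeta(o)$ be a unit spinor fixed by $i\xi\cdot{}$. By \eqref{hess}, $|\Phi_\zeta|^2$ has value $1$ and gradient $-\xi$ at $o$, as does $-\<\mathbf X,\zeta\>_L$. Both functions solve $y''=y$ along unit speed geodesics, so they coincide.
\end{proof}

Let $N_0$ be the unit normal along $F$ which induces the given orientation of $\Sigma$. That $F$ is \emph{isospin} means that $F$ and $\Omega$ induce the same spin structure on $\Sigma$. By Section~\ref{setting}, $F^*\mathbb S\HH^{n+1}$ and $\So_{|\Sigma}$ are then the same associated bundle, with the same operator $\D^+$ and with $N_0$ acting as $N$. Formula \eqref{restr} is local, so it applies to $F$. Together with \eqref{hess}, it shows that $\phi_\zeta:=F^*\Phi_\zeta$ satisfies
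\begin{equation}\label{phi}
\D^+\phi_\zeta=\frac n2H_0\phi_\zeta,\qquad|\phi_\zeta|^2=-\<F,\zeta\>_L>0,\qquad\<iN\cdot\phi_\zeta,\phi_\zeta\>=\<N_0,\zeta\>_L .
\end{equation}

\subsection{Positivity and rigidity of the mass}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Positivity.} Let $\zeta\in\mathcal C$. By \eqref{phi},
\[
-\<\mathbf E(\Sigma),\zeta\>_L=\int_\Sigma\frac{H_0^2-H^2}{H}|\phi_\zeta|^2 .
\]
By Proposition~\ref{one}, each component of $\Sigma$ contributes a nonnegative amount. If the total vanishes for one $\zeta$, the same proposition shows that $\Sigma$ is connected and $H_0=\varepsilon H$, so that $\mathbf E(\Sigma)=0$. Otherwise $\mathbf E(\Sigma)$ is future timelike.

\smallskip
\emph{Rigidity.} If $F$ extends to an isometric immersion of $\Omega$, then $H_0^2=H^2$ and $\mathbf E(\Sigma)=0$. Conversely, suppose that $\mathbf E(\Sigma)=0$. Then $\Sigma$ is connected and $H_0=\varepsilon H$. For each $\zeta\in\mathcal C$, Proposition~\ref{one} applied to $\phi_\zeta$ provides a function $V_\zeta$. Choose a basis of $\RR^{n+1,1}$ contained in $\mathcal C$, and define $\oF:\Omega\to\RR^{n+1,1}$ by
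\[
\<\oF,\zeta\>_L=-V_\zeta\qquad\text{for $\zeta$ in this basis.}
\]
By \eqref{phi}, $\oF=F$ and $d\oF(N)=\varepsilon N_0$ along $\Sigma$.

For any $w\in\RR^{n+1,1}$, the function $y=\<\oF,w\>_L$ satisfies $\nabla dy=yg$, so $|dy|^2-y^2$ is constant on $\Omega$. Along $\Sigma$ the vectors $dF(e_1),\dots,dF(e_n),\varepsilon N_0,F$ form a Lorentz orthonormal basis, so the constant is $\<w,w\>_L$. Thus, for every orthonormal frame $e_1,\dots,e_{n+1}$ at any point of $\Omega$,
\[
\sum_{j=1}^{n+1}\<d\oF(e_j),w\>_L^2-\<\oF,w\>_L^2=\<w,w\>_L\qquad\text{for all }w.
\]
This says that $d\oF(e_1),\dots,d\oF(e_{n+1}),\oF$ is a Lorentz orthonormal basis with $\<\oF,\oF\>_L=-1$. Hence $\oF$ is an isometric immersion into the hyperboloid. Its image lies in the upper sheet because $\Omega$ is connected.

\smallskip
\emph{The embedded case.} Suppose in addition that $F$ is an embedding. By the Jordan--Brouwer theorem, $\HH^{n+1}\setminus F(\Sigma)$ consists of a bounded component $B$ and an unbounded one $B'$, each with boundary $F(\Sigma)$. The set $O:=\oF(\Omega\setminus\Sigma)$ is open. So $O\cap B'=\oF(\Omega)\cap B'$ is open and closed in $B'$. It is also bounded, hence empty. Being open, $O$ misses the closure of $B'$ as well, that is, $O\subset B$. Therefore $\oF:\Omega\to\overline B$ is a local diffeomorphism of compact connected manifolds with boundary, hence a covering. A point of $F(\Sigma)$ has exactly one preimage, so $\oF$ is an isometry onto $\overline B$.
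\end{proof}

\begin{remark}\label{example}
The last step needs $F$ to be injective. Let $n\geq2$ and take a closed immersed curve in $\HH^{n+1}$ with a double point. Let $\Omega$ be its normal disc bundle of small radius $r$, with the metric and spin structure pulled back by the normal exponential map $\oF$. The boundary has $n-1$ principal curvatures equal to $\coth r$, and the remaining one stays bounded as $r\to0$, so $H>0$. Theorem~\ref{main} applies to $F=\oF_{|\Sigma}$, and $\mathbf E(\Sigma)=0$. Since $\Omega$ is connected, every isometric immersion $\Omega\to\HH^{n+1}$ differs from $\oF$ by an isometry of $\HH^{n+1}$. None of them is injective.
\end{remark}

\begin{remark}
The use of $\nabla dV=\pm Vg$ to recognize space forms goes back to Obata \cite{O} and Tashiro \cite{Ta}. For a Euclidean target and nonnegative Ricci curvature, Hang and Wang \cite{HW} also prove rigidity by extending the coordinates of a boundary immersion, in their case harmonically.
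\end{remark}

\subsection{Two dimensional boundaries}

\begin{proof}[Proof of Theorem~\ref{3D}]
A $2$-sphere with $K>-1$ has an isometric embedding $F$ into $\HH^3$, unique up to an isometry of $\HH^3$ \cite{P,DCW}. Oriented $3$-manifolds are spin and the $2$-sphere has only one spin structure, so $F$ is isospin. By Theorem~\ref{main}, either $\mathbf E(\Sigma)$ is future timelike, or it is zero and $\Omega$ is isometric to a domain of $\HH^3$. Conversely, if $\Omega$ is such a domain, the uniqueness of $F$ gives $H_0^2=H^2$, and so $\mathbf E(\Sigma)=0$.
\end{proof}

\end{document}
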